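# A Denjoy theorem for driven Frenkel–Kontorova lattices, and synchronization off the Shapiro steps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider an overdamped Frenkel–Kontorova lattice with time-periodic driving, mean spacing $\rho$ and mean velocity $v$. We prove that its dynamical hull function is continuous unless $v$ is a rational combination of $1$ and the components of $\rho$. This holds in every dimension, with no smallness or Diophantine condition. For nearest-neighbour chains at every non-resonant velocity, we prove that all solutions of bounded width synchronize, uniformly in space. For irrational $\rho$, synchronization fails in the interior of every Shapiro step. This decides the synchronization problem for incommensurate chains at all but countably many values of the force. For constant driving we obtain, in every dimension, the optimal synchronization rate $t^{-1/2}$, independent of the size of the system.

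## 1. Introduction

### 1.1 The problem and previous results

The driven overdamped Frenkel–Kontorova chain is

$$\dot u_j=W'(u_{j+1}-u_j)-W'(u_j-u_{j-1})+V'(u_j)+f(t)+F, \tag{1}$$

where $W''>0$ and $V,f$ are $1$-periodic. Simulations by Floría and Falo [FF] (see also [FM]) show that the mean velocity, as a function of $F$, can lock on *Shapiro steps* at resonant values. The locking is accompanied by a loss of regularity of the hull function, called the *dynamical Aubry transition*. Moving chains are also often seen to synchronize. The basic questions are when the hull function is continuous, when all solutions synchronize, and how fast they do so.

The best previous results known to me are the following.

* **Existence.** Hull functions, possibly discontinuous, exist for every mean spacing (Forcadel–Imbert–Monneau [FIM], Qin [Q3]; see [RS] for pulsating potentials). For spatially periodic chains, Hu, Qin and Zheng [HQZ] relate the velocity to the rotation number of a circle homeomorphism.
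* **Constant driving.** Following Middleton [M], Baesens and MacKay [BM] proved that sliding states attract finite, periodic and rotationally ordered configurations. See also Qin [Q1, Q2].
* **General data.** Slijepčević [S1, S2] treated chains in the *depinned phase*, where the synchronized states are assumed to have no gaps. He showed that solutions of bounded width synchronize outside a space-time set of density zero. In [S2] he asks for bounds on the convergence time that are independent of the size of the chain.
* **Rates.** For wave trains in reaction–diffusion systems, diffusive decay of non-localized perturbations is known under smallness assumptions [dR, AdR].

We show that the depinning assumption holds at every non-resonant velocity, and that no exceptional space-time set is needed there. We also prove a converse, and we answer the question on rates for constant driving.

### 1.2 Setting

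Let $N\subset\mathbb Z^d$ be a finite set containing $0$ and the unit vectors $\pm e_i$. We study

$$\dot u_j=G_j(t,u)+F,\qquad G_j(t,u)=G\big(t,(u_{j+k})_{k\in N}\big),\qquad j\in\mathbb Z^d. \tag{2}$$

We assume throughout:

* $G(t+1,x)=G(t,x)=G(t,x+(1,\dots,1))$;
* $G$ and its first and second $x$-derivatives are continuous, and these derivatives are bounded by $\Lambda$;
* $\partial G/\partial x_k\ge\lambda>0$ for $k\in N\setminus\{0\}$.

A *chain* is the case $d=1$, $N=\{-1,0,1\}$. All solutions are assumed to have spacings $u_{j+e_i}-u_j$ bounded uniformly in $j$ and $t$. A solution is *entire* if it is defined for all $t\in\mathbb R$. A configuration has *bounded width* with mean spacing $\rho\in\mathbb R^d$ if $u_j-\rho\cdot j$ is bounded.

This setting covers (1) with $W,V\in C^3$ and $f$ continuous. Indeed, an integer bound on the spacings is preserved in time, so $W$ may be modified outside a compact interval.

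Let $\mathcal H$ be the set of nondecreasing right-continuous functions $h:\mathbb R\to\mathbb R$ with $h(\theta+1)=h(\theta)+1$. We call $h\in\mathcal H$ a *hull function* with mean spacing $\rho$ and velocity $v$ if, for each $a\in\mathbb R$, there is an entire solution $U^a$ with

$$U^a_j(n)=h(a+\rho\cdot j+vn),\qquad j\in\mathbb Z^d,\ n\in\mathbb Z.$$

The solutions $U^a$ are the *leaves*. Hull functions exist, and $v=v(\rho,F)$ is unique, continuous, and nondecreasing in $F$ (Lemma 1). A *step* is a maximal nondegenerate interval on which $v(\rho,\cdot)$ is constant. The velocity is **non-resonant** if

$$\rho\cdot k+vs\notin\mathbb Z\qquad\text{for all }k\in\mathbb Z^d,\ s\in\mathbb Z\setminus\{0\}.$$

For fixed $\rho$, this excludes only countably many velocities.

The group $\Gamma=\mathbb Z^d\times\mathbb Z\times\mathbb Z$ acts on solutions by

$$(\gamma u)_j(t)=u_{j+k}(t+s)+m,\qquad \gamma=(k,s,m).$$

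As in [S2], an entire solution is *synchronized* if for each $\gamma$ either $\gamma u\ge u$ or $\gamma u\le u$. A *limit* of a solution $u$ is a locally uniform limit of translates $\gamma_nu$ with $s_n\to\infty$. We say that $u$ *synchronizes* if all its limits are synchronized.

### 1.3 Results

**Theorem A (Denjoy theorem).** *Let $d\ge1$ and let $v(\rho,F)$ be non-resonant.*

1. *Every hull function is continuous and strictly increasing.*
2. *The synchronized solutions of mean spacing $\rho$ are exactly the leaves. The hull function is unique up to translation.*
3. *$F$ does not belong to a step.*

In this situation every solution $u$ has a *phase* $\varphi_j(t)$, the unique $a$ such that $u_j(t)=U^a_j(t)$. The leaves are the solutions of constant phase.

For $\rho=0$, Theorem A contains Denjoy's theorem [D] for scalar periodic differential equations. It is not a consequence of that theorem, since no smooth invariant circle is given. In fact the analogous statement for the spatial shift is false: at $v=0$ and irrational $\rho$, the Aubry–Mather set is often a Cantor set.

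**Theorem B (global synchronization).** *Consider a chain with $v(\rho,F)$ non-resonant, and let $\omega(n)\ge 0$ satisfy $\omega(n)=o(n)$.*

1. *Every entire solution with $|u_{j+n}(t)-u_j(t)-n\rho|\le\omega(n)$ for all $j,t$ and $n\ge1$ is a leaf.*
2. *For every $\varepsilon>0$ there are $T,\delta>0$ with the following property. If $|u_{j+n}(0)-u_j(0)-n\rho|\le\omega(n)+\delta n$ for all $j$ and $n\ge1$, then*
$$\sup_j|\varphi_{j+1}(t)-\varphi_j(t)|\le\varepsilon\qquad\text{for all }t\ge T.$$

Bounded width is the case of constant $\omega$. The term $\delta n$ allows rings $u_{j+q}=u_j+p$ of any length with $p/q$ close to $\rho$.

**Theorem C (the phase diagram).** *Consider a chain with irrational $\rho$. If $F$ lies in the interior of a step, there is a nonempty $\ell^\infty$-open set of initial data of bounded width and mean spacing $\rho$ whose solutions have no synchronized limit.*

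*Moreover, for all $F$ outside a countable set, the following are equivalent:*

* *(a) $v(\rho,F)$ is non-resonant;*
* *(b) $F$ does not belong to a step;*
* *(c) the hull functions are continuous;*
* *(d) every solution of bounded width and mean spacing $\rho$ synchronizes.*

**Theorem D (optimal rate for constant driving).** *Let $d\ge1$, let $G$ be independent of $t$, and let $v=v(\rho,F)\ne0$. There is a hull function $h$, which is a $C^1$ diffeomorphism, with leaves $U^a_j(t)=h(a+\rho\cdot j+vt)$. If $u_j(0)-\rho\cdot j$ has oscillation at most $K$, then the phase of $u$ satisfies*

$$\sup_{j,i}|\varphi_{j+e_i}(t)-\varphi_j(t)|\le C(1+t)^{-1/2}.$$

*The constant $C$ depends only on $G$, $K$, and upper bounds for $|\rho|$, $|F|$ and $1/|v|$.*

For chains the existence of $h$ in Theorem D is known [BM, Q2]. The estimate is the new part. Its exponent is optimal: for $\dot u_j=u_{j+1}-2u_j+u_{j-1}+1$ and a unit jump in the initial phase, the phase gradient is the discrete heat kernel.

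## 2. Preliminaries

The difference $w$ of two solutions satisfies

$$\dot w_j=\sum_{k\in N}a_{jk}(t)w_{j+k},\qquad |a_{jk}|\le\Lambda,\qquad a_{jk}\ge\lambda\ \ (k\ne0), \tag{3}$$

with continuous coefficients. We use the following standard consequences.

**Well-posedness and comparison.** The Cauchy problem is globally well posed. The norms $\|w\|=\sup_j|w_j|$ and $\sup_je^{-|j|}|w_j|$ grow at most by a factor $e^{At}$, for some constant $A$. A subsolution that lies below a supersolution at some time stays below it afterwards.

**Compactness.** Comparing $u$ with its translates shows that bounds $p\le u_{j+k}-u_j\le p'$, valid for all $j$ and with $p,p'\in\mathbb Z$, are preserved. A bound on the spacings gives a bound on $|\dot u_j|$. So a sequence of solutions with a common spacing bound, and bounded at one point, has a locally uniformly convergent subsequence.

**Positivity.** If $w\ge0$, then $\dot w_j\ge-\Lambda w_j+\lambda w_{j+k}$ for $k\in N\setminus\{0\}$. Hence, for $s\ge0$,

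$$w_j(t+s)\ge e^{-\Lambda s}w_j(t),\qquad w_j(t+s)\ge\lambda s\,e^{-\Lambda s}w_{j+k}(t). \tag{4}$$

This only requires $w\ge0$ on $(j+N+N)\times[t,t+s]$. By (4) and forward uniqueness, two ordered entire solutions that agree at one point coincide.

The next lemma is known for chains [FIM, Q3, RS]. The use of Schauder's theorem follows Qin.

**Lemma 1.** *For all $\rho,F$ there is a hull function with $|h(\theta)-\theta|\le1$. The velocity $v(\rho,F)$ is unique, continuous, nondecreasing in $F$, and tends to $\pm\infty$ as $F\to\pm\infty$. If $|u_j(0)-\rho\cdot j|\le M$ for all $j$, then*

$$|u_j(n)-\rho\cdot j-vn|\le M+2\qquad(n\in\mathbb N). \tag{5}$$

*Proof.* For $h\in\mathcal H$, let $(\mathcal Th)(\theta)=u_0(1)$, where $u$ is the solution with $u_j(0)=h(\theta+\rho\cdot j)$. Then $u_j(1)=(\mathcal Th)(\theta+\rho\cdot j)$. By comparison and continuous dependence, $\mathcal Th\in\mathcal H$.

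The set $\mathcal H_0=\{h\in\mathcal H:\int_0^1(h(\theta)-\theta)\,d\theta=0\}$ is convex. Its elements satisfy $|h(\theta)-\theta|\le1$, and it is compact in $L^1(0,1)$ by Helly's theorem. Convergence in $\mathcal H_0$ implies pointwise convergence outside a countable set, so $\mathcal T$ is $L^1$-continuous on $\mathcal H_0$.

Put $v(h)=\int_0^1(\mathcal Th(\theta)-\theta)\,d\theta$. The continuous map $h\mapsto(\mathcal Th)(\cdot-v(h))$ sends $\mathcal H_0$ into itself, so it has a fixed point. This satisfies $\mathcal Th=h(\cdot+v)$ and is therefore a hull function.

Comparison with $U^{\pm(M+1)}$ gives (5). By (5), $v$ is unique, and it is the uniform limit of $u_0(n)/n$ for the data $u_j(0)=\rho\cdot j$. This gives continuity and monotonicity. Along these solutions $G$ is bounded independently of $F$, so $v-F$ is bounded for fixed $\rho$. ∎

Put $\chi(\gamma)=\rho\cdot k+vs+m$. Then

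$$\gamma U^a=U^{a+\chi(\gamma)}.$$

The leaves are nondecreasing and right-continuous in $a$; in particular they are synchronized. The left limits $U^{a-}=\lim_{b\uparrow a}U^b$ are also entire solutions.

**Lemma 2.** *If $\chi(\Gamma)$ is dense in $\mathbb R$, then $U^a<U^b$ everywhere for $a<b$. In particular $h$ is strictly increasing.*

*Proof.* Otherwise $U^a=U^b$. Then $h(a+x)=h(b+x)$ for a dense set of $x$, so $h$ is locally constant. This is impossible in $\mathcal H$. ∎

The lemma applies if $v$ is non-resonant or if $\rho\notin\mathbb Q^d$.

## 3. Proof of Theorem A

The model for the proof is A. J. Schwartz's distortion argument in dimension one [Sc]. We replace the distortion estimate by a subsolution, obtained by extending a gap beyond its upper edge by a definite fraction of its size. The error is quadratic in the size of the gap, and the next lemma absorbs it.

**Lemma 3.** *There is $C=C(N,\lambda,\Lambda)$ such that every bounded solution $w\ge0$ of (3) on $[t-1,t]$ satisfies*

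$$w_{j+k}(t)^2\le C\,\|w(t-1)\|\,w_j(t)\qquad(j\in\mathbb Z^d,\ k\in N).$$

*Proof.* Write $w_j(t)=\sum_lP(j,l)w_l(t-1)$, where $P$ is the propagator of (3). Let $(Ew)_j=\sum_{k\in N\setminus\{0\}}w_{j+k}$. By comparison,

$$e^{-\Lambda}e^{\lambda E}\le P\le e^{\Lambda}e^{\Lambda E}\quad\text{entrywise}.$$

Fix $j$, and let $n=n(l)$ be the least number of increments from $N$ that lead from $j$ to $l$. At least $n-1$ increments are needed from $j+k$, and the entries of $E^m$ are at most $|N|^m$. Thus, for a constant $C'$,

$$P(j,l)\ge e^{-\Lambda}\frac{\lambda^n}{n!},\qquad P(j+k,l)\le \frac{(C')^{n+1}}{n!}.$$

At most $|N|^n$ sites $l$ have $n(l)=n$. Hence $\sum_lP(j+k,l)^2/P(j,l)\le C$. By Cauchy–Schwarz,

$$w_{j+k}(t)^2\le\Big(\sum_lP(j,l)w_l(t-1)\Big)\Big(\sum_l\frac{P(j+k,l)^2}{P(j,l)}w_l(t-1)\Big)\le C\,w_j(t)\,\|w(t-1)\|.\qquad∎$$

**Proof of A(1).** Suppose that $h$ jumps at $a$. Let $w=U^a-U^{a-}\ge0$, so that $w_0(0)>0$.

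The number $w_j(n)$ is the jump of $h$ at $a+\rho\cdot j+vn$. By non-resonance, the sets $a+\rho\cdot\mathbb Z^d+vn$, $n\in\mathbb Z$, are pairwise disjoint modulo $1$. The jumps of $h$ in one period sum to at most $1$. Therefore

$$\sum_{n\in\mathbb Z}\|w(n)\|\le1.$$

It follows that $M(t)=\|w(t-1)\|$ is integrable on $\mathbb R$.

For $0\le\mu\le1$, Taylor expansion at $U^a$ and Lemma 3 give

$$\begin{aligned}&G_j(t,U^a+\mu w)-G_j(t,U^a)-\mu\big[G_j(t,U^a)-G_j(t,U^a-w)\big]\\&\qquad\ge-C\mu\max_{k\in N}w_{j+k}^2\ \ge\ -C_1\mu M(t)\,w_j.\end{aligned}$$

The expression in square brackets equals $\dot w_j$. Set

$$\mu(t)=\exp\Big(-C_1\int_{-\infty}^tM\Big),\qquad z=U^a+\mu(t)w.$$

Then $\dot z_j-G_j(t,z)-F\le(\dot\mu+C_1M\mu)w_j=0$, so $z$ is a subsolution.

Fix $\delta>0$. Since $h\in\mathcal H$ is strictly increasing, $\inf_\theta\,(h(\theta+\delta)-h(\theta))>0$. Since $\|w(-n)\|\to0$, we have $z(-n)\le U^{a+\delta}(-n)$ for large $n$. By comparison $z_0(0)\le U_0^{a+\delta}(0)$, that is,

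$$h(a)+\mu(0)w_0(0)\le h(a+\delta).$$

The left side does not depend on $\delta$. Letting $\delta\downarrow0$ contradicts the right-continuity of $h$. ∎

Consequently $a\mapsto U^a_j(t)$ is a homeomorphism of $\mathbb R$ for each $(j,t)$. The phase is thus well defined, and it is continuous under locally uniform convergence.

**Proof of A(2).** Let $u$ be synchronized with mean spacing $\rho$, meaning $u_j(0)=\rho\cdot j+o(|j|)$. For $\gamma=(k,0,m)$ with $\rho\cdot k+m\ne0$, the order between $\gamma u$ and $u$ is given by the sign of $\rho\cdot k+m$. Hence $|u_{j+k}(t)-u_j(t)-\rho\cdot k|\le1$.

So for each $n\ge0$ there is $a_n$ with $U^{a_n}\le u\le U^{a_n+4}$ at time $-n$, and therefore at all later times. Evaluating at time $0$ shows that $(a_n)$ is bounded. Thus the phase of $u$ is bounded.

Let $b=\sup\varphi$, and choose $(j_n,t_n)$ with $\varphi_{j_n}(t_n)\to b$. Choose $\gamma_n=(j_n,\lfloor t_n\rfloor,m_n)$ with $\chi(\gamma_n)\in[0,1)$. Along a subsequence, $\chi(\gamma_n)\to x$ and $\gamma_nu\to\bar u$. Then $\bar u\le U^{b+x}$, with equality at some point. So $\bar u=U^{b+x}$.

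For every $\gamma$, the leaf $U^{b+x+\chi(\gamma)}=\lim\gamma\gamma_nu$ is comparable with $u$. Thus $u$ is comparable with a dense set of leaves, which forces its phase to be constant.

Finally, apply this to a leaf of a second hull function $\tilde h$. We get $\tilde h=h(\cdot+c)$ on the dense set $\chi(\Gamma)$ for some $c$, and hence everywhere. ∎

Part (3) follows from part (1) and the next lemma.

**Lemma 4.** *Let $F_1<F_2$ with $v(\rho,F_1)=v(\rho,F_2)$. Let $h_1,h_2$ be corresponding hull functions, with leaves $U_1^a,U_2^a$, and put $c=(F_2-F_1)/\Lambda$. After a translation of $h_2$,*

$$U_2^a\ge U_1^a+c\ \text{ for all }a,\qquad\text{and}\qquad h_2(\theta_0-)\le h_1(\theta_0)\ \text{ for some }\theta_0.$$

*In particular, both $h_1$ and $h_2$ have a jump of size at least $c$.*

*Proof.* By right-continuity there is a least $b$ with $h_2(\cdot+b)\ge h_1$. Translate $h_2$ so that $b=0$. Then $w=U_2^a-U_1^a$ is nonnegative and satisfies $\dot w_j\ge-\Lambda w_j+F_2-F_1$ on all of $\mathbb R$. Hence $w\ge c$.

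By minimality there are $\theta_n\in[0,1]$ with $h_2(\theta_n-1/n)<h_1(\theta_n)$. Any accumulation point $\theta_0$ satisfies $h_2(\theta_0-)\le h_1(\theta_0)$. Finally,

$$h_1(\theta_0-)+c\le h_2(\theta_0-)\le h_1(\theta_0)\le h_2(\theta_0)-c.\qquad∎$$

## 4. Proof of Theorem B

In this section we consider a chain with $v=v(\rho,F)$ non-resonant. Let $X$ be the set of entire solutions satisfying the bound in B(1). It is closed and $\Gamma$-invariant.

We shall show that each $u\in X$ crosses each leaf of a different, irrational, mean spacing exactly once. These leaves may be resonant and may have gaps. The main point is that the crossing cannot follow the large gaps forever, because that would make $v$ resonant.

### 4.1 Two tools

**Lemma 5.** *For $u\in X$ and $j,n\in\mathbb Z$,*

$$u_{j+k}(n+s)-u_j(n)=\rho k+vs+o(|k|+s)\qquad\text{as }s\to\infty,\ k,s\in\mathbb Z.$$

*Proof.* By translation and the definition of $X$, it suffices to treat $j=n=k=0$ and $u_0(0)\in[0,1]$. Let $R=(A+1)s$. Let $\tilde u$ be the solution whose initial data equal $u_j(0)$ for $|j|\le R$ and $\rho j$ otherwise.

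Then $\sup_j|\tilde u_j(0)-\rho j|=o(s)$, so $\tilde u_0(s)=vs+o(s)$ by (5). The estimate in the weighted norm gives

$$|u_0(s)-\tilde u_0(s)|\le e^{As}\sup_{l>R}e^{-l}(1+\omega(l))\longrightarrow0.\qquad∎$$

Let $w$ be a sequence that is negative near $-\infty$ and positive near $+\infty$. Let $S^-(w)$ be its number of sign changes after zeros are deleted. Let $S^+(w)$ be the largest number of sign changes obtainable by assigning signs to the zeros. Both numbers are odd.

Call $w$ *regular* if $S^-(w)=S^+(w)$. Equivalently, $w_j=0$ implies $w_{j-1}w_{j+1}<0$. The piecewise linear interpolation of a regular $w$ has exactly $S^\pm(w)$ zeros. They are all sign changes, and they move continuously under small perturbations of $w$.

We use the following theorem of B. Schwarz [Sz]; see also Smillie [Sm]. *Let $\mathbf A(t)$ be a continuous finite tridiagonal matrix with positive sub- and superdiagonal entries. Then every nonzero solution of $\dot w=\mathbf A(t)w$ satisfies*

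$$S^+(w(t_2))\le S^-(w(t_1))\qquad\text{for }t_1<t_2. \tag{6}$$

Inequality (6) also holds for a solution of (3) on a chain such that $w_j(t)\to\pm\infty$ as $j\to\pm\infty$, locally uniformly in $t$. To see this, restrict to a large interval of sites, at whose ends $w$ does not vanish during $[t_1,t_2]$. The two boundary terms can then be absorbed into the diagonal.

### 4.2 Single crossing

Fix an irrational $\rho_*>\rho$. Let $h_*$ be a hull function for $(\rho_*,F)$, with velocity $v_*$ and leaves $Y^a$. The set

$$\mathcal Y=\{Y^a,\,Y^{a-}:a\in\mathbb R\}$$

is closed and $\Gamma$-invariant.

**Proposition 6.** *$S^+(Y(t)-u(t))=1$ for all $u\in X$, $Y\in\mathcal Y$ and $t\in\mathbb R$.*

*Proof.* Write $w=Y-u$.

*Step 1: the crossings lie in a window of bounded length.* Uniformly over all pairs $(u,Y)$, the derivatives $\dot w_j$ are bounded, and

$$|w_{j+1}-w_j|\le C_0,\qquad w_{j+l}-w_j\ge(\rho_*-\rho)l-\omega(l)-1\quad(l\ge1).$$

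So at each time there is a *centre*, by which we mean a site $j$ with $|w_j|\le C_0$. Centres at times $n$ and $n+1$ differ by at most a uniform constant $C_1$.

Choose $L$ such that $w_{j+l}-w_j\ge C_0+3$ for all $l\ge L$. Whenever $|w_j|\le C_0+1$, we have $w\le-2$ on $(-\infty,j-L]$ and $w\ge2$ on $[j+L,\infty)$. Hence $S^+(w(t))$ is uniformly bounded. It is also upper semicontinuous in $(u,Y)$.

*Step 2: extremal pairs.* Let $\nu$ be the maximum of $S^+(w(t))$ over all pairs and times. Suppose, for a contradiction, that $\nu\ge3$. Define

$$\mathcal Z=\{(u,Y)\in X\times\mathcal Y:\ S^+(w(t))=\nu\text{ for all }t\}.$$

This set is closed and $\Gamma$-invariant. It is also nonempty. Indeed, a pair that attains $\nu$ at one time attains it at all earlier times, by (6). Translate this pair to a centre at time $-n$, and take a subsequential limit as $n\to\infty$.

For pairs in $\mathcal Z$, (6) shows that $w(t)$ is regular at all times. The zeros of its interpolation therefore form continuous curves

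$$x_1(t)<x_2(t)<\dots<x_\nu(t).$$

We call $\{(x,t):x_1(t)<x<x_2(t)\}$ the *first strip*. It is a connected component of the set $\{w>0\}\subset\mathbb R^2$.

The pairs in $\mathcal Z$ with $u_0(0)\in[0,1]$ and $|w_0(0)|\le C_0$ form a compact set. Their vectors $(w_l(0))_{|l|\le L}$ thus form a compact set of regular vectors. By translation invariance, there is $\varepsilon\in(0,1)$ with the following property.

> (∗) Let $(u,Y)\in\mathcal Z$ have a centre $j$ at time $n\in\mathbb Z$. Let $\tilde Y\in\mathcal Y$ satisfy $|\tilde Y_{j+l}(n)-Y_{j+l}(n)|<\varepsilon$ for $|l|\le L$. Then $\tilde Y(n)-u(n)$ is regular with $\nu$ zeros, and the open interval between its first two zeros meets $(x_1(n),x_2(n))$.

*Step 3: the crossing avoids the large gaps infinitely often.* Let $B\subset\mathbb R/\mathbb Z$ be the set of $\theta$ such that $h_*$ has a jump of size at least $\varepsilon$ at $\theta+\rho_*l$ for some $|l|\le L$. This set is finite. Choose $r>0$ so small that each of the finitely many points

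$$b'-b-\rho_*k-v_*\in\mathbb R/\mathbb Z\qquad(b,b'\in B,\ |k|\le C_1)$$

is either $0$ or at distance more than $2r$ from $0$. By compactness there is $\delta>0$ such that

$$\operatorname{dist}(\theta,B)\ge r\ \Longrightarrow\ h_*(\theta+\rho_*l+\delta)-h_*\big((\theta+\rho_*l)-\big)<\varepsilon\quad\text{for }|l|\le L. \tag{7}$$

Let $(u,Y)\in\mathcal Z$ with $Y\in\{Y^a,Y^{a-}\}$. Choose a centre $j_n$ at each time $n$, and put

$$\theta_n=a+\rho_*j_n+v_*n\in\mathbb R/\mathbb Z.$$

We claim that $\operatorname{dist}(\theta_n,B)\ge r$ for arbitrarily large $n$.

Otherwise, for all large $n$ there is $b_n\in B$ within $r$ of $\theta_n$. We have $\theta_{n+1}-\theta_n=\rho_*(j_{n+1}-j_n)+v_*$, so the choice of $r$ gives $b_{n+1}-b_n=\theta_{n+1}-\theta_n$. Thus $\theta_n-b_n$ is eventually constant. Hence there is $n_0$ such that $\theta_n=\theta_{n_0}$ for infinitely many $n>n_0$.

For these $n$, the vector $(k,s)=(j_n-j_{n_0},\,n-n_0)$ belongs to the group

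$$\{(k,s)\in\mathbb Z^2:\rho_*k+v_*s\in\mathbb Z\}.$$

Since $\rho_*$ is irrational, this group projects injectively to the $s$-axis. It is therefore generated by a single vector $(k_0,s_0)$ with $s_0>0$.

On the other hand, $w_{j_n}(n)$ is bounded. So Lemma 5 gives

$$(\rho_*-\rho)k+(v_*-v)s=o(s)$$

along these multiples of $(k_0,s_0)$. It follows that

$$\rho k_0+vs_0=\rho_*k_0+v_*s_0\in\mathbb Z.$$

This contradicts non-resonance and proves the claim.

*Step 4: sliding.* Put $\tilde Y=Y^{a+\delta}\ge Y$. By Step 3 and (7), property (∗) applies at arbitrarily large times $n$. By (6) and the maximality of $\nu$, we get $(u,\tilde Y)\in\mathcal Z$.

The first strip of $(u,Y)$ is connected and lies in $\{\tilde Y-u>0\}$. By (∗), it meets the first strip of $(u,\tilde Y)$. It is therefore contained in that strip.

The number $\delta$ does not depend on the pair, so we can iterate. For every $i\ge1$, the interpolation of $Y^{a+i\delta}(0)-u(0)$ then has a zero in $[x_2(0),\infty)$, where $x_2$ refers to the original pair. But $Y^{a+i\delta}\ge Y+\lfloor i\delta\rfloor$, and $w(0)$ is bounded below on that half-line. For large $i$ this is a contradiction. Hence $\nu=1$. ∎

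### 4.3 End of the proof

**Proof of B(1).** Take irrational $\rho_i\downarrow\rho$. For each $i$, take a hull function with $|h_i(\theta)-\theta|\le1$, and let $Y^{(i)}$ be its leaf with $a=0$. A subsequence of $Y^{(i)}$ converges to a synchronized solution of mean spacing $\rho$. By Theorem A, this limit is a leaf $U^b$.

Suppose that some $u\in X$ has $\varphi_j(t)<\varphi_{j+1}(t)$. Choose $\gamma$ with $b+\chi(\gamma)$ strictly between these two values. For large $i$, the sequence $(\gamma Y^{(i)}-u)(t)$ is positive at $j$ and negative at $j+1$. It is also negative near $-\infty$ and positive near $+\infty$. So it has at least three sign changes, contradicting Proposition 6.

The reflection $j\mapsto-j$ preserves our hypotheses and non-resonance, so it excludes $\varphi_j(t)>\varphi_{j+1}(t)$ as well. Thus $u$ agrees with a leaf at each time. By forward uniqueness, $u$ is a leaf. ∎

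**Proof of B(2).** Integer bounds on $u_{j+n}-u_j$ are preserved. So the initial bound gives

$$|u_{j+n}(t)-u_j(t)-n\rho|\le\omega(n)+\delta n+1\qquad(t\ge0).$$

If the assertion fails, there are solutions $u^{(i)}$ satisfying this bound with $\delta_i\to0$, and points $(j_i,t_i)$ with $t_i\to\infty$ at which the phase difference exceeds $\varepsilon$. Translate $u^{(i)}$ by $(j_i,\lfloor t_i\rfloor,m_i)$ with suitable $m_i$, and pass to a limit. We obtain an entire solution with nonconstant phase that satisfies the hypothesis of B(1) with $\omega+1$. This is a contradiction. ∎

The same argument shows that every limit of a solution of bounded width and mean spacing $\rho$ is a leaf. So every such solution synchronizes.

## 5. Proof of Theorem C

Let $\rho$ be irrational, and let $F_1<F<F_2$ lie in one step. Take $h_1,h_2,c,\theta_0$ as in Lemma 4. By Theorem A, the velocity is resonant. So there is $\gamma_0=(k_0,s_0,m_0)$ with $s_0>0$ and $\chi(\gamma_0)=0$. We construct barriers that trap phase defects along the direction $(k_0,s_0)$.

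**The barriers.** Put $\xi=j-k_0t/s_0$, and

$$\eta(\delta)=\max_{i=1,2}\ \sup_{|\xi|\le3}\,(U_i^{2\delta}-U_i^0)_j(t).$$

These differences are invariant under translation by $(k_0,s_0)$. The strip $|\xi|\le3$ is compact modulo this translation. By right-continuity and Dini's theorem, $\eta(\delta)\to0$ as $\delta\downarrow0$.

Given a small $\delta>0$, choose $Q\ge2$ such that any $Q$ consecutive multiples of $\rho$ meet every open arc of length $\delta/4$ in $\mathbb R/\mathbb Z$. Choose integers $(l_n)_{n\in\mathbb Z}$ with

$$\rho l_n\in[0,\delta]+\mathbb Z,\qquad Q\le l_{n+1}-l_n\le2Q.$$

Let $\psi:\mathbb R\to[0,1]$ be smooth with $|\psi'|\le2$. On $[l_n+1,l_{n+1}]$, let $\psi=0$ for even $n$ and $\psi=1$ for odd $n$. Define

$$Z_i=U_i^0+\psi(\xi)\,(U_i^\delta-U_i^0),\qquad i=1,2.$$

Then $\gamma_0Z_i=Z_i$ and $Z_2\ge Z_1+c$.

Consider the residual of $Z_i$ in equation (2) with force $F_i$. It vanishes at points where $\psi$ is identically $0$ or identically $1$ on $[\xi-1,\xi+1]$. At any other point, the three sites involved satisfy $|\xi-l_n|\le3$ for some $n$. Let $x\in[0,\delta]$ be congruent to $\rho l_n$ modulo $1$. At those sites,

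$$0\le(U_i^\delta-U_i^0)_j(t)=(U_i^{\delta+x}-U_i^x)_{j-l_n}(t)\le\eta(\delta).$$

So the residual has absolute value at most $C\eta(\delta)$, with $C$ independent of $\delta$. Fix $\delta$ with $C\eta(\delta)<\min(F-F_1,F_2-F)$. Then $Z_1$ is a subsolution and $Z_2$ is a supersolution for the force $F$.

The configurations between $Z_1(0)$ and $Z_2(0)$ have bounded width and contain a nonempty $\ell^\infty$-open set. Let $u$ start from one of them. Then $Z_1\le u\le Z_2$ for $t\ge0$.

**Persistent disorder.** Every interval of $8Q$ sites contains sites $j,l$ with $\psi(j)=1$ and $\psi(l)=0$ such that, for some integers $m,m'$,

$$\rho j+m\in\big(\theta_0-\tfrac{3\delta}4,\ \theta_0-\tfrac\delta2\big),\qquad \rho l+m'\in\big(\theta_0-\tfrac\delta4,\ \theta_0\big).$$

By Lemma 2, $c'=h_1(\theta_0+\delta/4)-h_1(\theta_0)$ is positive. We obtain

$$u_j(0)+m\ge h_1(\rho j+m+\delta)\ge h_1(\theta_0)+c'\ge h_2(\theta_0-)+c'\ge u_l(0)+m'+c'.$$

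Put $k=l-j$ and $p=m'-m$. We have shown that every interval of $8Q$ sites contains sites $j,j+k$ such that

$$u_{j+k}+p\le u_j-c'\qquad\text{for an integer }p\text{ with }0<\rho k+p<\delta. \tag{8}$$

The barriers are $\gamma_0$-invariant, so this holds at all times $ns_0$, $n\ge0$.

Only finitely many pairs $(k,p)$ occur. Hence every limit $\bar u$ of $u$ satisfies (8) at some site and time. For $\gamma=(k,0,p)$, this rules out $\gamma\bar u\ge\bar u$. The inequality $\gamma\bar u\le\bar u$ is also impossible, because $\bar u$ has bounded width and $\rho k+p>0$. So $\bar u$ is not synchronized.

**The equivalence.** There are countably many resonant velocities, and each is attained on a compact interval of forces, possibly a single point. Remove the endpoints of these intervals. For each remaining $F$, there are two cases.

* The velocity is non-resonant. Then (a)–(d) all hold, by Theorems A and B.
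* $F$ is interior to a step. Then (a)–(d) all fail, by Theorem A, Lemma 4 and the construction above. ∎

## 6. Proof of Theorem D

We compare a solution with its translates through a concave time shift. This is a lattice version of the modulus-of-continuity method for parabolic equations (see [AC]). Here $C$ and $c$ denote positive constants with the dependence allowed in the theorem.

**Sliding states.** The equation is autonomous, so we may choose the time period to make $v$ non-resonant. By Theorem A, the translate of $U^a$ by a real time $s$ is a leaf $U^{a+b(a,s)}$, with $b$ continuous.

The function $b$ is invariant under $a\mapsto a+\chi(\gamma)$, so it does not depend on $a$. It is then additive in $s$, and hence $b=vs$. Thus $U^a_j(t)=h(a+\rho\cdot j+vt)$ for all real $t$, and $h\in C^1$. We normalize $h$ so that $|h(\theta)-\theta|\le1$.

The function $h'(\rho\cdot j+vt)$ is a nonnegative solution of an equation of the form (3). Moreover $h'$ is periodic with mean $1$. So (4) gives

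$$e^{-\Lambda/|v|}\le h'\le e^{\Lambda/|v|}. \tag{9}$$

**Normalization.** Replacing $u$ by $-u$ if necessary and rescaling time, we may assume $v=1$. After increasing $K$ by $2$, we have $U^a\le u\le U^{a+K}$ for some $a$ and all $t\ge0$. With $L=K+3$, it follows that

$$u_j(t+L)-u_j(t)\ge1,\qquad|\dot u_j|\le C. \tag{10}$$

Write $\tau_ru=u(\cdot+r)$. Let $(gu)_j(t)=u_{j+k}(t+s)+m$, where $(k,s,m)$ is one of

$$\pm(e_i,-\rho_i,0),\qquad\pm(0,1,-1).$$

Each such $g$ maps solutions to solutions and fixes every leaf. Put $S=1+|\rho|$, so that $|s|\le S$.

**The main estimate.** For a constant $b\in(0,1]$ to be chosen, set

$$R_n=\sqrt{1+bn},\qquad\sigma_n(q)=\frac{2Kq}{q+R_n},\qquad H=L+2S+2K+1,\qquad t_n=(n+3)H.$$

We prove by induction on $n\ge0$ that

$$g^qu\le\tau_{\sigma_n(q)}u\qquad\text{for }t\ge t_n\text{ and all integers }0\le q\le R_n+2. \tag{11}$$

All terms are defined, since $t_n\ge S(R_n+2)$. The case $q=0$ is trivial. If $q\ge R_n$, then $\sigma_n(q)\ge K$, and (11) follows from

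$$g^qu\le U^{a+K}\le\tau_{\sigma_n(q)}U^a\le\tau_{\sigma_n(q)}u.$$

In particular (11) holds for $n=0$.

Assume (11) for $n$. It remains to treat $1\le q<R_{n+1}$. Note that $R_{n+1}\le R_n+1$, so (11) is available for $q-1$, $q$ and $q+1$. Put

$$\sigma=\sigma_n(q),\qquad\alpha=\sigma_n(q+1)-\sigma,\qquad\beta=\sigma-\sigma_n(q-1).$$

With $x=q+R_n\in[2,3R_n]$, we compute

$$\beta-\alpha=\frac{4KR_n}{x(x^2-1)}\ge\frac{4K}{27R_n^2}.$$

The function $D=\tau_\sigma u-g^qu$ is a nonnegative solution of (3) for $t\ge t_n$. For $t\ge t_n+S$, the cases $q+1$ and $q-1$ of (11) give, respectively,

$$D_{j+k}(t+s)\ge(g\tau_\sigma u)_j(t)-u_j(t+\sigma+\alpha),$$

$$D_j(t+\beta)\ge u_j(t+\sigma+\beta)-(g\tau_\sigma u)_j(t).$$

Adding them, we get

$$D_{j+k}(t+s)+D_j(t+\beta)\ge u_j(t+\sigma+\beta)-u_j(t+\sigma+\alpha).$$

Integrate over $t\in[t',t'+L]$, where $t'=t_n+S$. By (10), the right side gives

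$$\int_\alpha^\beta\big[u_j(t'+\sigma+r+L)-u_j(t'+\sigma+r)\big]\,dr\ge\beta-\alpha.$$

All times on the left side lie in $[t_n,t_{n+1}-1]$. By (4), its integral is at most $CD_j(t_{n+1})$. Hence

$$D_j(t_{n+1})\ge cK/R_n^2\qquad\text{for all }j,$$

with $c$ independent of $b$.

On the other hand, $0\le\sigma_n(q)-\sigma_{n+1}(q)\le Kb/R_n^2$. Choose $b$ so that $b\sup|\dot u|\le c$. Then $g^qu\le\tau_{\sigma_{n+1}(q)}u$ at time $t_{n+1}$, and by comparison at all later times. This proves (11).

**Conclusion.** Take $q=1$ in (11), for both $g$ and $g^{-1}$. This gives $|gu-u|\le Ct^{-1/2}$ for $t\ge C$. Since $g$ fixes the leaves, (9) yields

$$|\varphi_{j+e_i}(t-\rho_i)-\varphi_j(t)|+|\varphi_j(t+1)-\varphi_j(t)|\le Ct^{-1/2}. \tag{12}$$

Fix $j$ and a large $t$. Let $p=\varphi_j(t^*)$ be the maximum of $\varphi_j$ on $[t+1,t+2]$. Every point of $(j+N+N)\times[t,t+2]$ can be moved into $\{j\}\times[t+1,t+2]$ by a bounded number of the translations in (12) and their inverses. So $\varphi\le p':=p+Ct^{-1/2}$ on this set.

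Thus $w=U^{p'}-u$ is nonnegative on this set, and $w_j(t^*)\le Ct^{-1/2}$. By (4), both $w_j(t)$ and $w_{j+e_i}(t)$ are at most $Ct^{-1/2}$. By (9), both $\varphi_j(t)$ and $\varphi_{j+e_i}(t)$ are within $Ct^{-1/2}$ of $p$.

For bounded $t$, the estimate follows from $a\le\varphi\le a+K$. ∎

## 7. What is not settled

Theorem B uses intersection counting, so it is proved only for nearest-neighbour chains. For time-periodic driving I do not know whether it holds for longer-range interactions or for $d\ge2$. Theorem C leaves aside countably many forces, namely the edges of steps and the resonances of zero width. It also does not determine which resonances open a step.
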